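\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\begin{frontmatter}

\title{Resonant Transmission in One-Dimensional Quantum Mechanics with an Arbitrary Number of Independent Point Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study perfect transmission through $N$ independent point interactions on a line, with parameters in $U(2)^N$.
For $N=2$, Konno, Nagasawa and Takahashi found the parameters that give infinitely many perfect transmission peaks.
We extend their classification from two interactions to two blocks of any size, one of which satisfies a generic irreducibility condition.
Resonance between the blocks survives a change of their separation exactly when the second block is one of at most sixteen explicit Darboux partners of the first block or of its mirror image.
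We also show that the largest possible density of peaks forces a hidden mirror symmetry, and that for generic interactions no choice of positions gives a positive density.
For three delta potentials we find all strengths and positions that give a positive density.
\end{abstract}

\begin{keyword}
one-dimensional quantum systems \sep point interactions \sep transmission \sep resonance
\PACS 03.65.-w \sep 03.65.Xp \sep 03.65.Nk
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec1}

A point interaction on a line is defined by connection conditions for the wavefunction and its derivative, and the self-adjoint conditions are labelled by the group $U(2)$ \cite{Seba,AGHH,CFT}.
When several such interactions are placed in a row, the reflected waves can cancel.
This perfect transmission imposes two real equations on a single unknown, the wave number $k$.
One therefore expects an infinite sequence of perfect transmission peaks only when the parameters obey special relations.

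These relations are known for two interactions.
Two delta potentials must have equal or opposite strengths \cite{CM1,Ahmed}.
Konno, Nagasawa and Takahashi treated two parity-invariant interactions \cite{KNT1}, and then the whole of $U(2)\times U(2)$ \cite{KNT2}.
They found three families, called (I), (II) and (III), in which infinitely many peaks appear at every separation.
For longer chains, earlier work has mainly supplied sufficient conditions.
These include periodicity \cite{SWM,GHL,BGH}, global or local mirror symmetry \cite{Kal,Kio}, the joining of two structures with equal reflectance \cite{Nava,Zhu}, and the merging of delta potentials at special wave numbers \cite{CM2}.
The case of $N$ independent interactions was left open in \cite{KNT2}.

The purpose of this paper is to obtain necessary conditions, as well as sufficient ones, for arbitrary $N$.
Let $n(K)$ be the number of wave numbers in $(0,K]$ at which transmission is perfect.
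We say that the peaks have \emph{positive density} if $\limsup n(K)/K>0$.
We show the following.
\begin{itemize}
\item Two blocks resonate at every separation exactly when their transmission probabilities are identical. If one block is irreducible, we list all possibilities for the other, with no assumption on its size or positions (Results \ref{r1} and \ref{r2}). The families of \cite{KNT2} are the case of one interaction per block.
\item An irreducible chain with even $N$ has peaks of positive density exactly when it has a hidden mirror symmetry. Every chain of maximal density has this symmetry (Result \ref{r3}).
\item Outside an explicit closed subset of $U(2)^N$ of measure zero, no choice of positions gives a positive density (Result \ref{r4}).
\item Three delta potentials have peaks of positive density in exactly four families (Result \ref{r5}).
\end{itemize}

Several of our tools are borrowed.
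The ambiguity in recovering a potential from its transmission amplitude is known to lie in the zeros of the reflection amplitude \cite{Zw,Kor}.
The use of irreducibility to remove such an ambiguity comes from phase retrieval \cite{BS,RS}.
Irreducibility has also been combined with equidistribution on a torus in the study of quantum graphs \cite{KS,Alon}.
We further use layer peeling \cite{BK} and the classical theory of exponential sums \cite{Ritt,Langer}.

Section \ref{sec2} treats a single interaction.
Section \ref{sec3} gives the scattering amplitudes of a chain and finds the chains that share its transmission probability.
The conditions for perfect transmission are derived in section \ref{sec4}, and section \ref{sec5} summarizes them.
Two appendices contain the auxiliary proofs.

\section{One-dimensional quantum systems with a single point interaction}
\label{sec2}

\subsection{Connection conditions and transfer matrix}

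We set $\hbar=2m=1$.
A diagonal element of $U(2)$ describes a perfect wall, which allows no transmission.
Every other element gives connection conditions of the form \cite{Seba,CFT}
\begin{equation}
\begin{pmatrix}\varphi(\xi_+)\\ \varphi'(\xi_+)\end{pmatrix}
=e^{i\chi}M\begin{pmatrix}\varphi(\xi_-)\\ \varphi'(\xi_-)\end{pmatrix},
\qquad
M=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in SL(2,\mathbb R).
\end{equation}
The phase $\chi$ does not affect any probability, so we drop it and identify $M$ with $-M$.
Throughout the paper we exclude walls and the trivial interaction $M=\pm I$.
The delta potential of strength $c\ne0$ has $a=d=1$ and $b=0$.

For a function $f(k)$ we write $\bar f(k)=f(k^*)^*$, which is the complex conjugate when $k$ is real.
On each side of $\xi$ we expand $\varphi$ in $e^{ik(x-\xi)}$ and $e^{-ik(x-\xi)}$.
The amplitudes on the right are obtained from those on the left by the matrix $X(M)/(2ik)$, where
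\begin{equation}
X(M)=\begin{pmatrix}-\bar Q&-\bar P\\ P&Q\end{pmatrix},
\qquad
\begin{aligned}
Q&=bk^2+i(a+d)k-c,\\
P&=-bk^2+i(a-d)k-c.
\end{aligned}
\label{X}
\end{equation}
Neither polynomial vanishes identically, and $\det M=1$ is equivalent to
\begin{equation}
Q\bar Q-P\bar P=4k^2. \label{unit1}
\end{equation}
The reflection amplitude from the left is $-P/Q$, and the transmission probability is $4k^2/|Q|^2$.
For $c\neq0$, the parameters $L^{(\pm)}$ and $\mu$ of \cite{KNT2} are related to ours by
\begin{align}
Q&=-c\,(1+ikL^{(+)})(1+ikL^{(-)}),\\
P&=-c\,\{1+k^2L^{(+)}L^{(-)}+ik\cos\mu\,(L^{(+)}-L^{(-)})\}.
\end{align}

Let $\mathcal L^Q$ be the set of nonzero complex numbers $\lambda$ for which $1+ik\lambda$ divides $Q$, and define $\mathcal L^P$ in the same way.
All sets of this kind, and their unions, are counted with multiplicity.
We call their members the \emph{characteristic lengths}.
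By Eq.~(\ref{unit1}), $Q\bar Q$ and $P\bar P$ have no common zero with $k\ne0$.
Hence no member of $\mathcal L^Q$ equals a member of $\mathcal L^P$ or its negative.

\subsection{Interactions with the same transmission probability}
\label{sec22}

Two interactions have the same transmission probability at all $k$ exactly when $Q'\bar Q'=Q\bar Q$.
By Eq.~(\ref{unit1}), this is equivalent to $P'\bar P'=P\bar P$.
All these polynomials are real polynomials in $ik$, and the bar replaces $k$ by $-k$.
When $Q'/Q$ is written in lowest terms, its numerator is therefore plus or minus its denominator evaluated at $-k$.
The same holds for $P'/P$.
Using the freedom $M'\to-M'$, we obtain
\begin{equation}
Q'=uQ,\quad P'=vP,\qquad u=\beta[S^Q],\quad v=\epsilon\,\beta[S^P],\qquad
\beta[S]=\prod_{\lambda\in S}\frac{1-ik\lambda}{1+ik\lambda}.
\label{rev}
\end{equation}
Here $\epsilon=\pm1$.
Each of the sets $S^Q\subset\mathcal L^Q$ and $S^P\subset\mathcal L^P$ is closed under complex conjugation and contains no pair $\lambda,-\lambda$.

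Conversely, the polynomials in Eq.~(\ref{rev}) satisfy Eq.~(\ref{unit1}).
They have the form (\ref{X}) exactly when their constant terms are equal and their coefficients of $k^2$ are opposite, that is, when
\begin{equation}
\epsilon=1\ \ \text{if } c\neq0,\qquad
\epsilon=(-1)^{|S^Q|+|S^P|}\ \ \text{if } b\neq0. \label{adm}
\end{equation}
We call a choice $(S^Q,S^P,\epsilon)$ satisfying these requirements a \emph{reversal}, since it reverses the signs of the chosen lengths.

If $bc\neq0$, an even number of the four lengths is reversed, so there are at most eight reversals.
For generic parameters, $|S^Q|=0,2,1$ give the families (I), (II), (III) of \cite{KNT2}, respectively.
If exactly one of $b$ and $c$ vanishes, there are at most four reversals.
If both vanish, there are two.

\section{One-dimensional quantum systems with $N$ point interactions}
\label{sec3}

\subsection{Scattering amplitudes of a chain}

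A \emph{chain} consists of interactions $M_1,\dots,M_N$ at points $\xi_1<\dots<\xi_N$, considered up to translation.
Its gaps are $\ell_j=\xi_{j+1}-\xi_j$, and its length is $\Lambda=\xi_N-\xi_1$.
We put $X_j=X(M_j)$, $z_j=e^{2ik\ell_j}$ and $D_j=\mathrm{diag}(z_j,1)$.
The transfer matrix of the chain is $(2ik)^{-N}e^{-ik\Lambda}X$, where
\begin{equation}
X=X_ND_{N-1}\cdots D_1X_1=
\begin{pmatrix}(-1)^Ne^{2ik\Lambda}\bar G&(-1)^Ne^{2ik\Lambda}\bar F\\ F&G\end{pmatrix}.
\label{total}
\end{equation}
The second row defines $F$ and $G$.
The first row follows from $\sigma_1\bar X_j\sigma_1=-X_j$ and $\sigma_1\bar D_j\sigma_1=D_j/z_j$, where the $\sigma_i$ are the Pauli matrices.
Taking the determinant, we find
\begin{equation}
G\bar G-F\bar F=(4k^2)^N. \label{unitN}
\end{equation}
The reflection amplitude from the left and the transmission probability are
\begin{equation}
R=-\frac FG,\qquad T=\frac{(4k^2)^N}{|G|^2}=1-|R|^2 .
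\end{equation}
Thus the perfect transmission peaks are the positive zeros of $F$.

Let a tilde refer to the chain with its first interaction removed, where $(F,G)=(0,1)$ for the empty chain.
Then
\begin{equation}
F=P_1\tilde G-z_1\bar Q_1\tilde F,\quad
G=Q_1\tilde G-z_1\bar P_1\tilde F,\quad
R=-\frac{P_1+\bar Q_1z_1\tilde R}{Q_1+\bar P_1z_1\tilde R}.
\label{rec}
\end{equation}
Arranging the terms by increasing exponent, we have
\begin{align}
F&=P_1Q_2\cdots Q_N+\dots+(-1)^{N-1}\bar Q_1\cdots\bar Q_{N-1}P_N\,e^{2ik\Lambda}\quad(N\ge2),\label{ends}\\
G&=Q_1Q_2\cdots Q_N+\cdots .\label{endsG}
\end{align}

The \emph{mirror image} of a chain is denoted by a superscript $m$.
It has the reversed order of interactions and gaps, with $a_j$ and $d_j$ interchanged.
Its matrix is $\sigma_3X^{T}\sigma_3$, so that
\begin{equation}
F^m=(-1)^{N-1}e^{2ik\Lambda}\bar F,\qquad G^m=G. \label{mirror}
\end{equation}

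We note that $G$ has only finitely many zeros with $\mathrm{Im}\,k\ge0$.
Real zeros other than $k=0$ are excluded by Eq.~(\ref{unitN}).
A zero with $\mathrm{Im}\,k>0$ gives a square-integrable eigenfunction of a self-adjoint Hamiltonian, and so it lies on the imaginary axis.
Far up this axis, the first term in Eq.~(\ref{endsG}) dominates.

\subsection{Zeros and factors of the amplitudes}
\label{sec32}

We regard $F$ and $G$ as finite sums $f=\sum_\gamma f_\gamma(k)e^{2i\gamma k}$, with real exponents $\gamma$ and rational functions $f_\gamma$.
The \emph{width} $w(f)=\gamma_{\max}-\gamma_{\min}$ is additive under multiplication, and $w(F)=\Lambda$.

The sums with exponents in a finitely generated group $\Gamma\subset\mathbb R$ form a Laurent polynomial ring $\mathcal E_\Gamma$ over $\mathbb C(k)$.
Factorization in this ring is unique, and its units are the sums of width zero.
We always take $\Gamma$ large enough to contain the exponents under discussion.
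We write $f\doteq g$ for equality up to a unit.

For $f\neq0$, let $N_+$, $N_0$ and $N_-$ count, with multiplicity, the zeros with $0<\mathrm{Re}\,k\le K$ that lie above, on and below the real axis.
On the real axis, $f/\bar f$ is analytic and has modulus one.
We write it as $e^{2i\phi_f}$ with a continuous phase $\phi_f$.
We use three known facts, which are proved in \ref{appA} for completeness.
\begin{description}
\item[(Z1)] $N_++N_0+N_-=w(f)K/\pi+O(1)$. The number of zeros in a vertical strip of unit width is bounded.
\item[(Z2)] $\phi_f(K)=2\gamma_{\min}K+2\pi N_++\pi N_0+O(1)$.
\item[(Z3)] Two coprime elements of $\mathcal E_\Gamma$ have $o(K)$ common zeros in $(0,K]$. They have finitely many if $\Gamma$ has rank one.
\end{description}
Yao \cite[Corollary 1.4]{Yao} has recently sharpened the bound in (Z3) to $O((\log K)^B)$, with $B$ depending only on the rank of $\Gamma$.
This improves every $o(K)$ below in the same way, but we do not rely on it.

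We call a chain \emph{irreducible} if its $F$ is not a product of two sums of positive width, for any $\Gamma$.
A single interaction is irreducible, since $w(F)=0$.
In \ref{appB} we prove irreducibility in two further cases:
\begin{description}
\item[(i)] for all interactions, if $N\ge3$ and the gaps are linearly independent over $\mathbb Q$;
\item[(ii)] for almost every $M_1$, if $N\ge2$ and the gaps and $M_2,\dots,M_N$ are fixed arbitrarily.
\end{description}

\subsection{Chains with the same transmission probability}

\subsubsection{Partner chains and their physical interpretation}

We apply a reversal $(S_j^Q,S_j^P,\epsilon_j)$ to each interaction of a chain and keep the gaps.
The new chain is called a \emph{partner} if
\begin{equation}
\epsilon_j=\epsilon_{j+1},\qquad
S_j^Q\cup S_j^P=(-S_{j+1}^Q)\cup S_{j+1}^P\qquad(j=1,\dots,N-1).
\label{match}
\end{equation}
The sets $-\mathcal L^Q_{j+1}$ and $\mathcal L^P_{j+1}$ are disjoint, so the first reversal determines all the others.
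A chain therefore has at most eight partners, including itself.
Neither union in Eq.~(\ref{match}) contains a pair $\lambda,-\lambda$.
Hence, in the notation of Eq.~(\ref{rev}), the rule is equivalent to
\begin{equation}
u_jv_j=v_{j+1}/u_{j+1}. \label{match2}
\end{equation}

We now show that, for any two chains,
\begin{equation}
\text{they are partners}\iff R'=gR\ \text{ with $g$ rational and } g\bar g=1.
\label{gauge}
\end{equation}
Suppose that $R'=gR$.
As $k\to i\infty$, the function $R+P_1/Q_1$ is exponentially small, and likewise for the primed chain.
A rational function that is exponentially small vanishes, so $P_1'/Q_1'=gP_1/Q_1$.
The first interactions thus have the same transmission probability.
By section \ref{sec22} they are related by a reversal, with $g=v_1/u_1$.
Since $\bar u_1=1/u_1$ and $\bar v_1=1/v_1$, Eq.~(\ref{rec}) gives
\begin{equation}
R'=-g\,\frac{P_1+\bar Q_1\,z_1'\tilde R'/(u_1v_1)}{Q_1+\bar P_1\,z_1'\tilde R'/(u_1v_1)} .
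\end{equation}
This fractional linear map is invertible by Eq.~(\ref{unit1}).
Therefore $R'=gR$ is equivalent to
\begin{equation}
z_1'\tilde R'=u_1v_1\,z_1\tilde R .
\end{equation}
For a nonempty chain, the reflection amplitude behaves like a nonzero rational function as $k\to i\infty$.
So either both remaining chains are empty, or $\ell_1'=\ell_1$ and $\tilde R'=u_1v_1\tilde R$.
Repeating the argument gives equal numbers of interactions, equal gaps and Eq.~(\ref{match2}).
The same steps, taken from the last interaction to the first, prove the converse.

The rule (\ref{match}) has a direct meaning.
Put $\Sigma_0=(-S_1^Q)\cup S_1^P$ and $\Sigma_j=S_j^Q\cup S_j^P$.
Each member of $\Sigma_0$ starts a sequence $\lambda_j\in\Sigma_j$ in which either $\lambda_j=\lambda_{j-1}\in\mathcal L_j^P$ or $\lambda_j=-\lambda_{j-1}\in\mathcal L_j^Q$.
By Eq.~(\ref{X}), the chain then has a solution that is a single exponential $e^{-x/\lambda_j}$ in each of the $N+1$ intervals.
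For $\epsilon_j=1$, the operator $\prod_{\lambda\in\Sigma_j}(1+\lambda\,d/dx)$, applied in the $j$th interval, maps the scattering states to those of the partner.
For $\epsilon_j=-1$ there is an extra factor $d/dx$.
Partners are therefore Darboux, or supersymmetric, transforms with piecewise constant superpotentials.
Such transforms are known to preserve $T$ \cite{CKS}, and they have been applied to point interactions \cite{UT,AlH,MG}.
We show next that for an irreducible chain nothing else does, apart from reflection.

\subsubsection{Completeness of the partner chains}

Let $A$ be irreducible, and let $B$ be any chain with $T_B\equiv T_A$.
By Eq.~(\ref{unitN}),
\begin{equation}
G_A\bar G_A\doteq G_B\bar G_B,\qquad F_A\bar F_A\doteq F_B\bar F_B .
\label{homo}
\end{equation}
A common factor of $G_A$ and $\bar G_B$ of positive width would have infinitely many zeros by (Z1).
All but finitely many of them would lie both in the lower and in the upper half-plane, which is impossible.
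Hence $G_A$ divides $G_B$.
The same argument with $A$ and $B$ interchanged gives $G_B\doteq G_A$.

The second relation in Eq.~(\ref{homo}) gives $w(F_A)=w(F_B)$.
Since $F_A$ is a prime or a unit, it divides $F_B$ or $\bar F_B$.
Thus $F_B\doteq F_A$ or $F_B\doteq F_A^m$.
All these sums have lowest exponent zero, so the units involved are rational functions.
It follows that $R_B=gR_A$ or $R_B=gR_A^m$ with $g$ rational, and $T_B\equiv T_A$ gives $g\bar g=1$.
Together with Eqs.~(\ref{mirror}) and (\ref{gauge}), this proves the following.

\begin{result}\label{r1}
Let $A$ be an irreducible chain.
A chain $B$ satisfies $T_B\equiv T_A$ if and only if it is a partner of $A$ or of $A^m$.
There are at most sixteen such chains, and they are given by Eqs.~(\ref{rev}), (\ref{adm}) and (\ref{match}).
\end{result}

Irreducibility cannot be omitted.
Take three copies of a chain $C$ with two unequal gaps, and separate the copies by distances $s_1\neq s_2$.
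The matrix $X_C^m$ is conjugate to $X_C$ by $\mathrm{diag}(1,F_C^m/F_C)$, which commutes with free propagation.
Reflecting the whole chain, and then each copy, therefore preserves $T$ and interchanges $s_1$ and $s_2$.
The new sequence of gaps is neither the old one nor its reverse.

\section{Perfect transmission}
\label{sec4}

\subsection{Resonance between two blocks}

We place a chain $B$ at a distance $s>0$ to the right of a chain $A$.
By Eq.~(\ref{total}), the combined chain has
\begin{equation}
F_{AB}=G_BF_A+(-1)^{N_A}e^{2ik(\Lambda_A+s)}\bar G_AF_B . \label{AB}
\end{equation}
This vanishes trivially when both blocks are transparent by themselves.
We call a peak a \emph{resonance between the blocks} if $F_A(k)\ne0$.
Its condition is
\begin{equation}
\Theta(k):=(-1)^{N_A-1}e^{2ik(\Lambda_A+s)}\,\frac{\bar G_AF_B}{G_BF_A}=1 .
\label{Theta}
\end{equation}
This is the relation between the two reflection amplitudes found in \cite{KNT2}, written for blocks.

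First, suppose that $T_A\equiv T_B$.
Then $|\Theta|=1$ on the positive axis, so $\Theta$ has no poles there.
The functions $F_A$ and $F_B$ have the same positive zeros with the same multiplicities, and we let $N_0$ count them.
Up to a constant, the continuous phase of $\Theta$ is
\begin{equation}
2k(\Lambda_A+s)-\phi_{G_A}-\phi_{G_B}+\phi_{F_B}-\phi_{F_A}.
\end{equation}
The phases $\phi_{G_A}$ and $\phi_{G_B}$ are bounded by (Z2).
From (Z1) and (Z2) we also have
\begin{equation}
\phi_{F_B}(K)\ge\pi N_0-O(1),\qquad \phi_{F_A}(K)\le2\Lambda_AK-\pi N_0+O(1).
\end{equation}
The phase of $\Theta$ thus increases by at least $2sK+2\pi N_0-O(1)$ on $(0,K]$.
Equation (\ref{Theta}) then has at least $sK/\pi+N_0-O(1)$ distinct solutions, and at most $N_0$ of them are zeros of $F_A$.

Next, suppose that $T_A\not\equiv T_B$.
Every peak is then a zero of the nonzero sum
\begin{equation}
E=F_A\bar F_AG_B\bar G_B-F_B\bar F_BG_A\bar G_A ,
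\end{equation}
which does not involve $s$.
At each of its countably many zeros, Eq.~(\ref{Theta}) fixes $s$ modulo $\pi/k$.
Resonances therefore occur for only countably many $s$.

Suppose in addition that $s$ is not a rational combination of the gaps of $A$ and $B$.
Then $z=e^{2iks}$ is an independent variable, and we can write $F_{AB}=H(f_0+f_1z)$, where $H$, $f_0$, $f_1$ are free of $z$ and $f_0$, $f_1$ are coprime.
Since $H$ divides $G_BF_A$, all but finitely many resonances are zeros of $f_0+f_1z$.
A factor of $E$ is free of $z$ up to a unit, so $E$ and $f_0+f_1z$ are coprime and (Z3) applies.
We have obtained the following alternative.

\begin{result}\label{r2}
Let $A$ and $B$ be arbitrary chains.
If $T_A\equiv T_B$, then for every $s>0$ there are at least $sK/\pi-O(1)$ resonances between them in $(0,K]$.
If $T_A\not\equiv T_B$, there are none except for countably many $s$, and there are $o(K)$ whenever $s$ is not a rational combination of the other gaps.
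When $A$ is irreducible, the first case occurs if and only if $B$ is a partner of $A$ or of $A^m$.
\end{result}

We give three representative examples.
\begin{description}
\item[(i)] \emph{One interaction in each block.}
Equation (\ref{match}) is empty, and we recover the families of \cite{KNT2}.
With (Z1), we also obtain the count $n(K)=sK/\pi+O(1)$.

\item[(ii)] \emph{Delta potentials.}
Here $\mathcal L_j^Q=\{-2/c_j\}$ and $\mathcal L^P_j$ is empty.
The only nontrivial reversal is $c_j\to-c_j$, and Eq.~(\ref{match}) allows it only if $c_{j+1}=-c_j$ for all $j$.
For an irreducible delta chain $A$, the possible blocks $B$ are thus $A$ and $A^m$, together with their negatives when the strengths alternate in this way.
The resonance between two opposite delta potentials does not extend to general blocks.

\item[(iii)] \emph{An extension of family (III).}
Choose real numbers with $0<|\tau_j|<q<p$, and put
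\begin{equation}
\mathcal L_j^Q=\{(-1)^jp,\ \tau_j\},\qquad \mathcal L_j^P=\{q,\ -(-1)^jp\tau_j/q\}.
\end{equation}
These lengths define an interaction with $4/c_j^2=(p^2-q^2)(1-\tau_j^2/q^2)$.
The substitution $(p,q)\to(-p,-q)$ satisfies Eqs.~(\ref{adm}) and (\ref{match}).
The two blocks so obtained resonate at every separation, for any block size, gaps and $\tau_j$.
\end{description}

\subsection{Density of peaks and hidden mirror symmetry}

We now consider a single chain with $N\geq2$ and fixed positions.
By (Z1), $n(K)\le\Lambda K/\pi+O(1)$.
Let $H$ be the greatest common divisor of $F$ and $F^m$.
Every real zero of $F$ is a zero of $F^m$ by Eq.~(\ref{mirror}).
With finitely many exceptions, it is therefore a zero of $H$ or a common zero of the coprime sums $F/H$ and $F^m/H$.
From (Z1) and (Z3) we obtain
\begin{equation}
n(K)\le w(H)K/\pi+o(K). \label{gcd}
\end{equation}

We say that a chain has \emph{hidden mirror symmetry} if it is a partner of its own mirror image.
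This means that $\ell_j=\ell_{N-j}$, and that the mirror image of $M_{N+1-j}$ is obtained from $M_j$ by reversals obeying Eq.~(\ref{match}).

If $w(H)=\Lambda$, then $F^m/F$ is rational, and Eq.~(\ref{gauge}) shows that the chain has this symmetry.
For an irreducible chain, $w(H)$ is either $0$ or $\Lambda$.
Conversely, suppose that the symmetry holds and $N$ is even.
The mirror image of the right half is then a partner of the left half, so Result \ref{r2} applies with $s=\ell_{N/2}$.

\begin{result}\label{r3}
A chain with $N\ge2$ that attains the largest possible density, $\limsup n(K)/K=\Lambda/\pi$, has hidden mirror symmetry.
So does every irreducible chain with peaks of positive density.
Conversely, for even $N$ the symmetry implies $n(K)\ge\ell_{N/2}K/\pi-O(1)$.
\end{result}

The largest density is attained for every $N$.
For equal delta potentials with equal gaps $\ell$, the function $F$ contains the Chebyshev factor $U_{N-1}(\cos k\ell+\frac{c}{2k}\sin k\ell)$ \cite{SWM}.
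This factor has at least $N-1$ zeros between successive positive multiples of $\pi/\ell$.

A chain with $N\ge3$ and rationally independent gaps is irreducible and has $\ell_1\ne\ell_{N-1}$.
It therefore has $n(K)=o(K)$, whatever its interactions are.
Thus $N=2$ is the only case in which the interactions can give a positive density at all positions.

\subsection{Necessary conditions for arbitrary positions}

Special positions can make a chain reducible, and so produce peaks without any symmetry.
We show that this still requires a relation among the interactions.
Let $N\ge2$.
We assume that at least one end interaction is not a delta potential, or else that all the interactions are delta potentials.
For $1<j<N$ we put
\begin{align}
E_j^-&=(-4k^2)^{N-j}\,\bar P_jP_1Q_1\,(Q_2\cdots Q_{j-1})^2,\\
E_j^+&=(-4k^2)^{j-1}\,P_j\bar P_NQ_N\,(Q_{j+1}\cdots Q_{N-1})^2 .
\end{align}
Consider the following three coincidences.
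\begin{description}
\item[(a)] Two of the interactions share a characteristic length, up to sign.
\item[(b)] A product $M_jM_{j-1}\cdots M_i$ with $i\le j$ has a vanishing lower-left entry.
\item[(c)] An interaction $j$ lies at the midpoint $(\xi_1+\xi_N)/2$, and $E_j^-=E_j^+$ at a zero of $Q_j$.
\end{description}
Let $\Gamma$ be generated by the gaps.
We suppose that none of the coincidences holds and that $F$ and $F^m$ have a common factor $H$ of positive width, and we derive a contradiction.

We normalize $H$ so that its coefficients are polynomials without a common zero.
Let $h$ be its lowest coefficient, that is, the coefficient of its lowest exponent.
By Gauss's lemma, if $H$ divides a nonzero sum with polynomial coefficients, the quotient also has polynomial coefficients.
In particular, $h$ divides the lowest coefficient of that sum.

First, we show that $h$ is constant.
By Eq.~(\ref{ends}), it divides both $P_1Q_2\cdots Q_N$ and $Q_1\cdots Q_{N-1}\bar P_N$.
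Suppose that $h(k_0)=0$.
Since (b) fails, all $c_j$ are nonzero, and so $k_0\neq0$.
Since (a) fails, $P_j\bar P_jQ_j\bar Q_j$ vanishes at $k_0$ for exactly one $j$.
Equation (\ref{unit1}) excludes $j=1$ and $j=N$.
Hence $1<j<N$, $Q_j(k_0)=0$ and $E_j^\pm(k_0)\ne0$.

We write $X=WX_jY$, with $Y=D_{j-1}X_{j-1}\cdots X_1$ and $W=X_N\cdots X_{j+1}D_j$.
The determinants
\begin{equation}
\det Y=(-4k^2)^{j-1}e^{2ik(\xi_j-\xi_1)},\qquad
\det W=(-4k^2)^{N-j}e^{2ik(\xi_N-\xi_j)}
\end{equation}
are units.
Since $H$ divides both off-diagonal entries of $X$, it divides every entry of $W^{-1}(X\sigma_3-\sigma_3X)Y^{-1}$.
The upper-left entry is
\begin{multline}
-\frac{\bar Q_j(Y_{11}Y_{22}+Y_{12}Y_{21})+2\bar P_jY_{21}Y_{22}}{\det Y}\\
+\frac{\bar Q_j(W_{11}W_{22}+W_{12}W_{21})-2P_jW_{12}W_{22}}{\det W}.
\label{Omega}
\end{multline}
We multiply it by $-\frac12(-4k^2)^{N-1}$ to make its coefficients polynomial.
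The entries $Y_{11}$, $Y_{12}$, $W_{11}$ and $W_{21}$ contain only positive exponents.
By Eqs.~(\ref{total}), (\ref{ends}) and (\ref{endsG}), the lowest terms of the two lines of Eq.~(\ref{Omega}) then become
\begin{equation}
E_j^-\,e^{-2ik(\xi_j-\xi_1)}\qquad\text{and}\qquad -E_j^+\,e^{-2ik(\xi_N-\xi_j)} .
\end{equation}
If $\xi_j$ is not the midpoint, $h$ divides $E_j^-$ or $E_j^+$, which is impossible.
If it is the midpoint, $h$ divides $E_j^--E_j^+$, which gives (c).
Thus $h$ is constant.

Next, we show that all the coefficients of $H$ are constant.
By Eq.~(\ref{X}), $\deg P_j=\deg Q_j$ except for a delta potential, where the degrees are $0$ and $1$.
Each term of $F$ is a product of one entry from each $X_j$, and at least one of these entries is off-diagonal.
Under our assumption, the lowest coefficient of $F$ or of $F^m$ therefore has the largest degree among the coefficients of that sum.
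Both the degree of the lowest coefficient and the largest degree are additive under multiplication.
The factor $H$ must then have the same property, and so its coefficients are constant.

Finally, $H$ is now a Laurent polynomial over $\mathbb C$ with at least two terms, so it has a zero with nonzero coordinates.
This zero assigns nonzero complex values $\zeta_j$ to the $z_j$, for which the lower-left entry of $X_ND_{N-1}\cdots D_1X_1$ vanishes for all $k$.
Wherever $\zeta_j=1$, we merge the neighbouring interactions by means of $X(M')X(M)=2ik\,X(M'M)$, and we cancel the factor $2ik$.
At $k=0$ we have $X(M)=c\,(1,-1)^T(1,1)$.
The vanishing entry therefore gives
\begin{equation}
\prod_{\text{merged groups}}c_{\text{group}}\ \prod_{\zeta_j\ne1}(\zeta_j-1)=0 .
\end{equation}
This is (b), which completes the contradiction.
Hence $F$ and $F^m$ are coprime, and (Z3) applies.

\begin{result}\label{r4}
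Let $N\geq 2$, and suppose that the end interactions are not both delta potentials unless all the interactions are.
If none of (a), (b) and (c) holds, then $n(K)=o(K)$.
If in addition the gaps are commensurate, there are only finitely many peaks.
\end{result}

Conditions (a), (b) and the equation in (c) do not involve the positions.
Each implies the vanishing of a polynomial on $SL(2,\mathbb R)^N$, namely a resultant or a matrix entry.
For (a) and (b), this polynomial is clearly not identically zero.
For (c), take $M_2,\dots,M_N$ generic and let $M_1$ be a delta potential with $c_1\to\infty$.
Then $E_j^-$ diverges at both zeros of $Q_j$, while $E_j^+$ stays fixed.

Consequently, on an open dense subset of $U(2)^N$ of full measure, no choice of positions gives a positive density, and no commensurate choice gives infinitely many peaks.

\subsection{Explicit solution for three delta potentials}

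We now take three delta potentials with strengths $c_1,c_2,c_3$, and put $t=2ik$ and $x_j=(c_j-t)/(c_j+t)$.
Equation (\ref{rec}) gives
\begin{multline}
-F=c_1(t-c_2)(t-c_3)+c_2(t+c_1)(t-c_3)z_1\\
-c_1c_2c_3z_2+c_3(t+c_1)(t+c_2)z_1z_2 .
\label{F3}
\end{multline}
If $\ell_1/\ell_2$ is irrational, we have already seen that $n(K)=o(K)$.
So let $\ell_1=p\ell$ and $\ell_2=q\ell$ with coprime positive integers $p,q$, and suppose that there are infinitely many peaks.

By (Z3), $F$ and $\bar F$, as Laurent polynomials in $y=e^{2ik\ell}$, have a common nonzero root in the algebraic closure of $\mathbb C(t)$.
At this root, $z_1=y^p$ and $z_2=y^q$ are algebraic functions of $t$ with
\begin{equation}
z_1^{\,q}=z_2^{\,p}. \label{pq}
\end{equation}
Writing $F=f_0+f_1z_2$, we obtain $f_0\bar f_0=f_1\bar f_1$ from $F=\bar F=0$.
Explicitly,
\begin{multline}
c_1c_2(t+c_1)(t+c_2)z_1^2+\{t^2(c_1^2+c_2^2-c_3^2)-2c_1^2c_2^2\}z_1\\
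+c_1c_2(t-c_1)(t-c_2)=0. \label{quad}
\end{multline}
By Eq.~(\ref{mirror}), $z_2$ satisfies the same equation with $c_1$ and $c_3$ interchanged.
Both equations have the discriminant $t^2(4c_1^2c_2^2c_3^2-\Delta t^2)$, where
\begin{equation}
\Delta=(c_1+c_2+c_3)(-c_1+c_2+c_3)(c_1-c_2+c_3)(c_1+c_2-c_3).
\end{equation}

\medskip\noindent
The case $\Delta\neq0$:\\
The discriminant is not a square, so $z_1$ and $z_2$ generate the same quadratic extension of $\mathbb C(t)$.
Their norms are $x_1x_2$ and $x_2x_3$.
Equation (\ref{pq}) therefore gives $x_1^{q}x_2^{q-p}x_3^{-p}=1$.

Suppose that $p\ne q$.
The zeros and poles can then cancel only if $|c_1|=|c_2|=|c_3|$ and $q(1+c_1/c_2)=p(1+c_3/c_2)$.
This forces $c_1=c_3=-c_2$.
Now $z_1$ and $z_2$ solve the same quadratic equation, whose roots have product one, so $z_2=z_1^{\pm1}$.
By Eq.~(\ref{pq}), $z_1$ is constant, which contradicts $z_1\notin\mathbb C(t)$.

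Hence $p=q=1$ and $c_1=c_3$.
The equation $F=0$ becomes
\begin{equation}
2c_1\,\mathrm{Re}\{(c_1+2ik)(c_2+2ik)e^{2ik\ell}\}=c_2(4k^2+2c_1^2).
\end{equation}
The ratio of the modulus of the right-hand side to the amplitude of the left-hand side tends to $|c_2|/(2|c_1|)$.
The solutions have positive density if this limit is below one, and they are finite in number if it is above one.
The value one has $\Delta=0$.

\medskip\noindent
The case $\Delta=0$:\\
The roots of Eq.~(\ref{quad}) are $1$ and $x_1x_2$ when $c_3^2=(c_1+c_2)^2$.
They are $x_1$ and $x_2$ when $c_3^2=(c_1-c_2)^2$.
\begin{itemize}
\item Let $c_1+c_2+c_3=0$. Then Eq.~(\ref{F3}) vanishes identically at $z_1=z_2=1$, so every positive multiple of $\pi/\ell$ is a peak.
\item Let $c_2=c_1+c_3$. Then $z_1\in\{x_1,x_2\}$ and $z_2\in\{x_2,x_3\}$ both have degree one, and Eq.~(\ref{pq}) gives $p=q$. Conversely, Eq.~(\ref{F3}) vanishes identically at $z_1=z_2=x_2$.
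\item Let $c_3=c_1+c_2$. Then $z_1\in\{1,x_1x_2\}$ and $z_2\in\{x_2,x_3\}$, and $x_1x_2$ has degree two because $c_3\neq0$. Equation (\ref{pq}) excludes $z_1=1$ and requires the two zeros of $x_1x_2$ to coincide. Thus $c_1=c_2$ and $p=2q$. Conversely, Eq.~(\ref{F3}) then vanishes identically at $z_1=x_2^2$, $z_2=x_2$.
\item The case $c_1=c_2+c_3$ is the mirror image of the previous one.
\end{itemize}
In the second and third cases, every solution of $e^{2ik\ell_2}=x_2$, that is, of $\tan k\ell_2=-2k/c_2$, is a peak.
These solutions have density $\ell_2/\pi$.

\begin{result}\label{r5}
Three delta potentials have peaks of positive density if and only if one of the following holds:
\begin{description}
\item[(1)] $\ell_1=\ell_2$, $c_1=c_3$ and $|c_2|<2|c_1|$;
\item[(2)] $\ell_1/\ell_2$ is rational and $c_1+c_2+c_3=0$;
\item[(3)] $\ell_1=\ell_2$ and $c_2=c_1+c_3$;
\item[(4)] $\ell_1=2\ell_2$ and $c_1=c_2=c_3/2$, or the mirror image of this.
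\end{description}
In all other cases with $\ell_1/\ell_2$ rational, there are only finitely many peaks.
\end{result}

Family (1) has ordinary mirror symmetry, and family (2) rests on the merging of delta potentials noted in \cite{CM2}.
Families (3) and (4) need neither mechanism.
The list also shows that none of the coincidences in Result \ref{r4} can be omitted.
With $\ell_1=2\ell_2$, the strengths $(1,1,2)$ satisfy only (a), and the strengths $(1,2,-3)$ satisfy only (b).
With $\ell_1=\ell_2$, the strengths $(1,3,2)$ satisfy only (c).

\section{Summary}
\label{sec5}

We have studied perfect transmission through an arbitrary number of independent point interactions.
Two blocks resonate at every separation exactly when their transmission probabilities agree.
When one block is irreducible, we solved this condition completely: up to reflection, the other block is obtained by reversing characteristic lengths according to the rule (\ref{match}).
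This contains the known families for $U(2)\times U(2)$ and identifies them as Darboux transformations.
The same rule defines a hidden mirror symmetry, which is necessary for the largest density of peaks.
For irreducible chains with even $N$, it is equivalent to a positive density.
We also found necessary conditions that hold at all positions, and we solved the case of three delta potentials.

Two questions remain open.
For reducible chains with general $N$, we have necessary conditions but no complete list.
For incommensurate gaps, our negative results give zero density and not finiteness.
Finiteness in (Z3) is a form of Shapiro's conjecture, which is known to follow from Schanuel's conjecture \cite{DE,Yao}.

\appendix

\section{Zeros of exponential sums}
\label{appA}

We first prove (Z1) and (Z2) by the classical method \cite{Langer}.
Clearing denominators changes the numbers of zeros and the phase by $O(1)$, so we may take the coefficients to be polynomials.
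On a vertical line $k=x+i\eta$, the real and imaginary parts of $f$ have the form $\sum_\gamma p_\gamma(\eta)e^{-2\gamma\eta}$, with real polynomials of bounded degree.
At least one of the two is not identically zero.
By Rolle's theorem, its number of zeros is bounded independently of $x$.
Hence $\arg f$ changes by $O(1)$ along any vertical segment free of zeros of $f$.

We apply the argument principle to a tall rectangle over an interval $[K_1,K_2]$, moving the vertical sides slightly if they meet a zero.
The term with $\gamma_{\min}$ dominates on the top side, and the term with $\gamma_{\max}$ dominates on the bottom side.
The number of zeros is therefore $w(f)(K_2-K_1)/\pi+O(1)$, uniformly in $K_1$ and $K_2$.
This is (Z1).

For (Z2), we use the upper half of the rectangle over $[0,K]$ and pass above the real zeros on small semicircles.
The bottom side contributes $\phi_f(K)-\pi N_0+O(1)$, and the top side contributes $-2\gamma_{\min}K+O(1)$.
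The total is $2\pi N_++O(1)$, which gives (Z2).

For (Z3), let $\gamma_1,\dots,\gamma_r$ be a basis of $\Gamma$, and put $y(k)=(e^{2i\gamma_1k},\dots,e^{2i\gamma_rk})$.
After clearing denominators, the two sums define an algebraic subset of $\mathbb C\times(\mathbb C^*)^r$.
The components on which $k$ is constant give finitely many wave numbers.
Let $V$ be the union of the other components.
Coprimality gives $\dim V\le r-1$.
For $r=1$ the set $V$ is empty, which proves finiteness.

For $r\ge2$, the closure of $V$ in $\mathbb P^1\times(\mathbb C^*)^r$ meets $k=\infty$ in an algebraic set of complex dimension at most $r-2$.
Let $V_\infty$ be the intersection of this set with the torus $|y_1|=\dots=|y_r|=1$.
The torus is totally real, so $V_\infty$ is a compact real algebraic set of real dimension at most $r-2$.
The set $Z$ swept out by $V_\infty$ under multiplication by $y(-\tau)$, $0\le\tau\le1$, is therefore compact and has measure zero in the torus.

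By compactness, $y(k)$ approaches $V_\infty$ when $k\to\infty$ through common real zeros.
Any given neighbourhood of $Z$ thus contains $y(x)$ for all large $x$ such that $[x,x+1]$ contains a common zero.
The flow $y(x)$ is equidistributed by Weyl's theorem, so these $x$ form a set of density zero.
Each unit interval contains a bounded number of zeros by (Z1), and (Z3) follows.

\section{Irreducible chains}
\label{appB}

Let $\Gamma$ be generated by the gaps, and suppose that $F=f_1f_2$ in some larger ring.
Following Ritt \cite{Ritt}, we first restrict the exponents of the factors.
Take a $\mathbb Q$-linear map $\psi:\mathbb R\to\mathbb Q$ that vanishes on $\Gamma$.
The difference between the largest and smallest values of $\psi$ on the exponents of a sum is additive under multiplication.
It vanishes for $F$, and hence for $f_1$ and $f_2$.
Up to units, the factors therefore lie in $\mathcal E_{\Gamma/\nu}$ for some positive integer $\nu$.
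It suffices to prove irreducibility in each of these rings.

In case (i), we have independent variables $y_j$ with $z_j=y_j^\nu$.
By Eq.~(\ref{rec}),
\begin{equation}
F=P_1\tilde G-y_1^\nu\,\bar Q_1\tilde F ,
\end{equation}
and $\tilde F$ and $\tilde G$ are coprime by Eq.~(\ref{unitN}).
Since $N\ge3$, Eq.~(\ref{rec}) also gives $\tilde G=g_0+g_1y_2^\nu$, where $g_0$ and $g_1$ are nonzero and free of $y_1$ and $y_2$.
As a polynomial in $y_2$, it has simple nonzero roots.
Some prime therefore divides $\tilde G$ exactly once, and this prime does not divide $\tilde F$.
Eisenstein's criterion in the variable $y_1$ shows that $F$ is irreducible.

In case (ii), let $a,b,c,d$ be the entries of $M_1$, and put $f_\pm=\tilde G\pm z_1\tilde F$.
Equation (\ref{rec}) becomes
\begin{equation}
F=(iak-bk^2)f_+-(c+idk)f_- .
\end{equation}
Consider the complex torus with coordinate ring $\mathbb C[k,k^{-1}][\Gamma/\nu]$.
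By Eq.~(\ref{unitN}), $f_+$ and $f_-$ have no common zero on it.
Thus $(k^2f_+:kf_+:kf_-:f_-)$ is a morphism from this torus to $\mathbb P^3$.
The function $z_1\tilde F/\tilde G$ is not in $\mathbb C(k)$, because its numerator and denominator have different lowest exponents.
Since $\mathbb C(k)$ is algebraically closed in the function field of the torus, $k$ and $f_+/f_-$ are algebraically independent.
The image of the morphism thus has dimension two.

Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou} concerns a morphism from a smooth irreducible complex variety to a projective space.
It states that, if the image has dimension at least two, the inverse image of a general hyperplane is reduced and irreducible.
Hence $F$ is irreducible in $\mathcal E_{\Gamma/\nu}$ unless $(a,b,c,d)$ is a zero of a certain nonzero homogeneous polynomial.
The cone over $SL(2,\mathbb R)$ is open in $\mathbb R^4$, so this polynomial vanishes only on a null subset of $SL(2,\mathbb R)$.
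The union of these subsets over $\nu$ is again null, which proves (ii).

\end{document}
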